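\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\upshape(\roman*)}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\ee}{\mathrm e}
\newcommand{\hL}{\widehat L}

\title{Pure perimeter laws and string breaking\\ in the abelian lattice Higgs model}
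\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Wilson lines in the fixed length lattice Higgs model on $\Z^m$ with structure group $\Z_n$ or $U(1)$. At strong coupling we find their asymptotics with an exponentially small error, uniformly in the Higgs coupling and in the group. The path is subject to an isoperimetric condition, which for rectangles is sharp up to a constant. For arbitrary paths we identify the rate of decay with a flat norm, which describes the crossover to the area law. For $\Z_n$ we then go beyond small coupling constants: a pure perimeter law holds whenever the high-temperature representation of the model is weakly mixing. For $\Z_2$ in two dimensions, this covers the entire phase diagram.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Lattice gauge theories go back to Wegner~\cite{w1971} and Wilson~\cite{w1974}. In the absence of matter, a Wilson loop expectation at strong coupling decays exponentially in the enclosed area. A Higgs field, however weakly coupled, screens the loop, and the decay becomes exponential in the perimeter. Information about the phase must then be sought in the corrections. In the Higgs/confinement phase~\cite{os1978,fs1979}, Wilson lines are expected to obey a \emph{pure perimeter law}, in which the exponential is multiplied by a constant and not by a power of the length~\cite{bf1983}. In the free phase, power corrections have been obtained in a dilute limit~\cite{f2025}.

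Forsstr\"om, Lenells and Viklund~\cite{flv} computed the small $\beta$ behavior of Wilson lines along rectangles in the $\Z_n$ model. They assume that the Higgs coupling $\kappa$ is small but much larger than $\beta$, and their error bound is useful for paths no longer than a negative power of $\beta$. Forsstr\"om~\cite{f2024b} then used cluster expansions to prove a pure perimeter law for $\Z_2$, when $\beta$ is small or $\kappa$ is large, with constants that depend on both parameters.

This leaves two questions. First, the perimeter law must give way to the area law as $\kappa\to0$, so one would like estimates that are uniform in $\kappa$ and that locate the crossover. Second, the pure perimeter law should be a property of the phase, and should not depend on the convergence of an expansion. We answer the first question at strong coupling. For the second, we derive the law from a standard mixing condition, with no small parameter.

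\subsection{Preliminary notation}
Let $m\ge2$ and $B_N=[-N,N]^m\cap\Z^m$. Edges $e$ and plaquettes $p$ of $\Z^m$ carry their positive orientation, and $\partial p[e]\in\{-1,0,1\}$ is the coefficient of $e$ in the boundary of $p$. A $k$-form is a function on $k$-cells with values in an abelian group. For a $0$-form $\phi$, a $1$-form $\sigma$ and a $2$-form $\omega$, put
\[
d\phi(x,y)=\phi(y)-\phi(x),\qquad d\sigma(p)=\sum_e\partial p[e]\sigma(e),\qquad \delta\omega(e)=\sum_p\partial p[e]\omega(p).
\]
The size of the support of a form is denoted by $|\cdot|$. Cells are identified with their centers, and all distances are $\ell^\infty$-distances.

\subsection{The fixed length lattice Higgs model}
Let $2\le n\le\infty$. The structure group $G$ is the subgroup of order $n$ of $\mathbb R/2\pi\Z$ if $n<\infty$, and the whole circle if $n=\infty$. Its dual is $\Z_n$, where $\Z_\infty=\Z$. For $\beta,\kappa>0$, the model is the probability measure on pairs $(\sigma,\phi)$ of $G$-valued forms on $B_N$ whose density with respect to Haar measure is proportional to
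\[
\exp\Bigl(2\beta\sum_p\cos d\sigma(p)+2\kappa\sum_e\cos\bigl(\sigma(e)-d\phi(e)\bigr)\Bigr).
\]
The factors $2$ make the parameters agree with those of~\cite{flv}. We write $\mathbb E_N$ for the expectation.

\subsection{Wilson loops and Wilson lines}
By a \emph{path} we mean any finitely supported $1$-chain $\gamma$ with coefficients $\gamma[e]\in\{-1,0,1\}$, connected or not. We write $e\in\gamma$ if $\gamma[e]\ne0$. The Wilson line observable and its expectation are
\[
L_\gamma=\exp\Bigl(i\sum_e\gamma[e]\bigl(\sigma(e)-d\phi(e)\bigr)\Bigr),\qquad \langle L_\gamma\rangle=\lim_{N\to\infty}\mathbb E_N[L_\gamma],
\]
where the limit exists by Ginibre's inequality~\cite{g1970}.

A path is \emph{simple} if it is traced by a self-avoiding walk or loop. Its \emph{sides} are its maximal straight pieces, and two consecutive sides meet in a \emph{corner}. We let $\ell(\gamma)$ be the minimum of the lengths of the sides and of the distances between sides that have no corner in common. A path is \emph{$M$-regular} if each ball of radius $r\ge1$ contains at most $Mr$ of its edges. For instance, a simple path with $k$ sides is $3k$-regular. Finally, $\mathcal P_\gamma$ is the set of plaquettes that contain an edge of $\gamma$.

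\subsection{Functions and parameters}
For $a>0$ and $j\in\Z_n$, let
\[
\varphi_a(j)=\frac{\int_G\cos(jg)\,\ee^{2a\cos g}\,dg}{\int_G\ee^{2a\cos g}\,dg},\qquad \xi_a=\varphi_a(1),\qquad \zeta_a=\sum_{j\ne0}\varphi_a(j).
\]
Both $\xi_a$ and $\zeta_a$ are of order $a$ when $a$ is small, and for $n=2$ they equal $\tanh 2a$. As in~\cite{flv}, let
\[
\alpha=\frac{\sum_j\varphi_\beta(j)\varphi_\kappa(j)^3\varphi_\kappa(j+1)/\xi_\kappa}{\sum_j\varphi_\beta(j)\varphi_\kappa(j)^4}.
\]
For a path $\gamma$ and a finitely supported $\Z_n$-valued $2$-form $\omega$, define the weight
\[
w_\gamma(\omega)=\prod_p\varphi_\beta\bigl(\omega(p)\bigr)\prod_e\varphi_\kappa\bigl(\gamma[e]+\delta\omega(e)\bigr).
\]
With $\omega$ ranging over such forms, we set
\[
\F(\gamma)=-\log\sup_\omega w_\gamma(\omega),\qquad
h(\gamma)=\sup_{\omega\ne0}\frac{(|\gamma|-|\gamma+\delta\omega|)_+}{|\omega|},\qquad
q(\gamma)=100m\,\zeta_\beta\,\xi_\kappa^{-h(\gamma)}.
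\]
Thus $h(\gamma)$ is the largest length that can be saved per unit of area by deforming $\gamma$. Lemma~\ref{lem:iso} shows that it vanishes for simple paths with at most one corner, that it is at most $8/\ell(\gamma)$ for all simple paths, and that it equals $2/\ell_1+2/\ell_2$ for the boundary of an $\ell_1\times\ell_2$ rectangle.

Given $\lambda,A_1,A_2>0$ and a simple path $\gamma$, we write
\[
\Pi(\gamma)=\lambda^{|\gamma|}\,A_1^{\#\text{endpoints of }\gamma}\,A_2^{\#\text{corners of }\gamma}.
\]

\subsection{Main results}
Our first theorem contains no constant that depends on $\kappa$ or $n$ in an unspecified way. Its assumption on $\beta$ holds if $\beta\le1/(500m)$.

\begin{theorem}[Small $\beta$ asymptotics]\label{thm:strong}
Let $m\ge2$, $2\le n\le\infty$ and $\beta,\kappa>0$, and suppose that $\zeta_\beta\le1/(200m)$. Then there are $\lambda,A_1,A_2>0$ such that every simple path $\gamma$ with $q(\gamma)\le1/2$ satisfies
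\begin{equation}\label{eq:strong}
\bigl|\log\langle L_\gamma\rangle-\log\Pi(\gamma)\bigr|\le5\,|\gamma|\,q(\gamma)^{\ell(\gamma)/2}.
\end{equation}
Moreover, $\bigl|\log\lambda-\log(\xi_\kappa\alpha^{2(m-1)})\bigr|\le(100m\zeta_\beta)^2$.
\end{theorem}

The same proof extends the formula of~\cite{flv}.

\begin{corollary}\label{cor:rect}
In the setting of Theorem~\ref{thm:strong}, let $\gamma$ be a simple path along the boundary of a rectangle with side lengths $\ell_1,\ell_2\ge2$. If $q(\gamma)\le1/2$, then
\begin{equation}\label{eq:rect}
\biggl|\log\frac{\langle L_\gamma\rangle}{\xi_\kappa^{|\gamma|}\alpha^{|\mathcal P_\gamma|}}\biggr|
\le8\zeta_\beta+|\gamma|\Bigl((100m\zeta_\beta)^2+q(\gamma)^{\min(\ell_1,\ell_2)}\Bigr).
\end{equation}
\end{corollary}

\begin{remark}
Theorems~1.3 and~11.1 of~\cite{flv} assume that $n<\infty$, that $\ell_1,\ell_2\ge7$, that $(16m)^2\zeta_\beta<\xi_\kappa$, and that $\kappa$ is small. The second and third assumptions give $h(\gamma)\le4/7$, $q(\gamma)<1/2$ and $q(\gamma)^7\le(100m\zeta_\beta)^3$. Under them, the right-hand side of~\eqref{eq:rect} is therefore at most $8\zeta_\beta+2|\gamma|(100m\zeta_\beta)^2$, for paths of any length and with no upper bound on $\kappa$.
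\end{remark}

\begin{remark}\label{rem:sharp}
For rectangular loops, the condition $q(\gamma)\le1/2$ is sharp up to a factor of order $m$. Indeed, if $\zeta_\beta\le1/(200m)$ and $\xi_\beta\xi_\kappa^{-h(\gamma)}\ge2$, then $\langle L_\gamma\rangle\ge\xi_\kappa^{|\gamma|}(3/2)^{\ell_1\ell_2}$; see Section~\ref{sec:flat}. The left-hand side of~\eqref{eq:strong} then grows like the area.
\end{remark}

The next theorem applies on both sides of this threshold, and to every path.

\begin{theorem}[String breaking]\label{thm:flat}
For $m\ge2$ and $\varepsilon\in(0,1)$ there is $\beta_0>0$ such that, for all $2\le n\le\infty$, $\beta\in(0,\beta_0]$, $\kappa\in(0,1]$ and all paths $\gamma$,
\[
(1-\varepsilon)\F(\gamma)\le-\log\langle L_\gamma\rangle\le(1+\varepsilon)\F(\gamma).
\]
If $\gamma$ is the boundary of an $\ell_1\times\ell_2$ rectangle, then
\begin{equation}\label{eq:Frect}
\F(\gamma)=\min\bigl\{\ell_1\ell_2\log(1/\xi_\beta),\;2(\ell_1+\ell_2)\log(1/\xi_\kappa)\bigr\}.
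\end{equation}
\end{theorem}

For $n=2$, $\F(\gamma)$ is the minimum over $\omega$ of $|\omega|\log\coth2\beta+|\gamma+\delta\omega|\log\coth2\kappa$, which is a weighted version of Whitney's flat norm.

We now allow $\beta$ to be arbitrary. Let $n<\infty$, let $\Lambda$ be a finite set of plaquettes, and let $\tau$ be a $\Z_n$-valued $2$-form. We denote by $\PP_\Lambda^\tau$ the probability measure on $2$-forms equal to $\tau$ outside $\Lambda$ that is proportional to
\[
\prod_{p\in\Lambda}\varphi_\beta(\omega(p))\prod_{e\text{ in a plaquette of }\Lambda}\varphi_\kappa(\delta\omega(e)).
\]
These are the Gibbs measures of the high-temperature representation. No Wilson line appears in them. We say that \emph{weak mixing} holds if there are $C_0,c_0>0$ such that, for all $\Delta\subseteq\Lambda$ and all $\tau,\tau'$,
\begin{equation}\label{eq:wm}
\bigl\|\PP_\Lambda^\tau|_\Delta-\PP_\Lambda^{\tau'}|_\Delta\bigr\|_{TV}\le C_0\sum_{p\in\Delta}\ee^{-c_0\dist(p,\Lambda^c)}.
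\end{equation}

\begin{theorem}[Pure perimeter law from weak mixing]\label{thm:mixing}
Let $m\ge2$, $2\le n<\infty$ and $\beta,\kappa>0$, and suppose that weak mixing holds. Then there are $\lambda,A_1,A_2>0$, and for each $M$ there are $C,c>0$, such that every $M$-regular simple path $\gamma$ satisfies
\[
\bigl|\log\langle L_\gamma\rangle-\log\Pi(\gamma)\bigr|\le C\,|\gamma|\,\ee^{-c\,\ell(\gamma)}.
\]
\end{theorem}

\begin{proposition}\label{prop:wm}
Let $n<\infty$. Weak mixing holds in each of the following cases.
\begin{enumerate}
\item $\zeta_\beta\le1/(200m)$, and $\kappa>0$ is arbitrary.
\item $\kappa\ge\kappa_0(m,n)$, and $\beta>0$ is arbitrary.
\item $m=2$ and $n\in\{2,4\}$, and both $\beta>0$ and $\kappa>0$ are arbitrary.
\end{enumerate}
\end{proposition}

\begin{remark}
Cut a rectangular loop into two $U$-shaped halves $\gamma_1$ and $\gamma_2$, and let it grow with fixed aspect ratio. By Theorems~\ref{thm:strong} and~\ref{thm:mixing}, the Marcu--Fredenhagen ratio $\langle L_{\gamma_1}\rangle\langle L_{\gamma_2}\rangle/\langle L_{\gamma_1+\gamma_2}\rangle$ converges to $A_1^4>0$, at strong coupling and wherever weak mixing holds.
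\end{remark}

\begin{remark}
We expect~\eqref{eq:wm} to hold throughout the Higgs/confinement phase, away from its transition lines. We have not proved this beyond Proposition~\ref{prop:wm}, and elsewhere Theorem~\ref{thm:mixing} is conditional. We do not claim a converse, and we treat $U(1)$ only at strong coupling.
\end{remark}

\subsection{Outline of the proofs and comparison with other work}
We work in the high-temperature representation used in~\cite{flv}, where $\langle L_\gamma\rangle$ is a ratio of partition functions with positive weights. Both pure perimeter laws are obtained by writing $\log\langle L_\gamma\rangle$ as a sum of one term per edge, each of which depends exponentially weakly on distant parts of $\gamma$. For Theorem~\ref{thm:strong} the terms come from a cluster expansion, whose convergence is controlled by $h(\gamma)$.

For Theorem~\ref{thm:mixing} no expansion is available, since the Wilson line is a large perturbation of a strongly interacting field. We regard the restrictions of the field to parallel hyperplanes as a Markov chain, and proceed in three steps. First, weak mixing implies that the Wilson line changes the law on an entire hyperplane by a bounded density, unless many of its edges are close to that hyperplane. Second, the chain without the line is reversible, and this turns decay of correlations into a contraction of conditional variances. Third, such a contraction survives a bounded change of density. Correlations therefore decay exponentially also in the presence of the line.

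We now describe the relation to earlier work.
\begin{enumerate}
\item The closest result is~\cite[Theorems~1.2 and~1.3]{f2024b}. It gives a pure perimeter law with exponential error for $\Z_2$, for straight paths and for rectangular loops of fixed aspect ratio, when $\kappa$ is large or $\beta$ is small. Extensions to finite abelian groups and to other paths along rectangles are indicated there. Up to the values of the thresholds, these asymptotics follow from Theorem~\ref{thm:mixing} and Proposition~\ref{prop:wm}(i)--(ii). Sorting clusters into bulk, endpoint and corner contributions is an idea from that paper; see also~\cite{f2024a}. What Theorem~\ref{thm:strong} adds is uniformity in $\kappa$ under a sharp condition, general shapes, and the group $U(1)$. For $U(1)$, a positive lower bound on the Marcu--Fredenhagen ratio was proved in~\cite{f2026}.
\item The competition between area and perimeter in~\eqref{eq:Frect} is familiar in physics~\cite{d1998,gr2005}. We know of no earlier proof that is uniform in $\kappa$ and in the path.
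\item The principle that a one-dimensional set cannot carry information through a weakly mixing field underlies the equivalence of weak and strong mixing in two dimensions~\cite{mos1994,o2025}. Our proof, which works in every dimension, is different. Lemma~\ref{lem:wall} is a version of the passage from weak to ratio weak mixing~\cite{a1998}. Lemma~\ref{lem:gap} is the usual spectral argument for reflection positive measures, and Lemma~\ref{lem:contract} uses the bounded perturbation argument of~\cite{hs1987}.
\end{enumerate}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} recalls the cluster expansion, and Section~\ref{sec:hte} the high-temperature representation. Section~\ref{sec:paths} estimates $h(\gamma)$, and Section~\ref{sec:flat} proves Theorem~\ref{thm:flat}. In Section~\ref{sec:local} we show that locality implies a pure perimeter law, and in Section~\ref{sec:strong} we deduce Theorem~\ref{thm:strong} and Corollary~\ref{cor:rect}. The non-perturbative estimate is in Section~\ref{sec:decay}. Section~\ref{sec:final} proves Theorem~\ref{thm:mixing} and Proposition~\ref{prop:wm}.

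\section{Preliminaries}\label{sec:prelim}

\subsection{Connected sets of plaquettes}
A set of plaquettes \emph{touches} an edge if one of its plaquettes contains that edge. Two distinct plaquettes are \emph{adjacent} if they share an edge, and their distance is then at most $1$. An edge lies in $2(m-1)$ plaquettes, and a plaquette is adjacent to $4(2m-3)<8m$ others. A \emph{polymer} is a finite, non-empty, connected set of plaquettes. By~\cite[Lemma~2.1]{bckl2013}, at most $(8\ee m)^{k-1}$ polymers of size $k$ contain a given plaquette. Hence, for every edge $e$,
\begin{equation}\label{eq:count}
\sum_{X\text{ touches }e}y^{|X|}\le4my\qquad\text{if }0\le y\le1/(200m).
\end{equation}

\subsection{The cluster expansion}
Two polymers are \emph{compatible} if they touch no common edge. Given activities $z(X)\ge0$, let $\Xi_N(z)$ be the sum of $\prod_iz(X_i)$ over all sets $\{X_i\}$ of pairwise compatible polymers in $B_N$. A \emph{cluster} is a tuple $\C=(X_1,\dots,X_k)$ of polymers with connected union. Put $\|\C\|=\sum_i|X_i|$ and $z(\C)=\prod_iz(X_i)$, and let $U(\C)$ be the Ursell coefficient. It depends only on which pairs are compatible, and equals $1$ if $k=1$.

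We use the Koteck\'y--Preiss criterion in the form of~\cite[Theorem~5.4]{fv2017}. Suppose that, for each polymer $X_*$, the sum of $z(X)\ee^{|X|}$ over all $X$ incompatible with $X_*$ is at most $|X_*|$. Then
\begin{equation}\label{eq:kp}
\log\Xi_N(z)=\sum_{\C\text{ in }B_N}U(\C)z(\C)\qquad\text{and}\qquad\sum_{\C\ni X}|U(\C)|z(\C)\le z(X)\ee^{|X|}.
\end{equation}

\begin{lemma}\label{lem:cluster}
Let $0<q\le1$, and suppose that $z(X)\le(q/(100m))^{|X|}$ for all $X$. Then~\eqref{eq:kp} holds, and for every edge $e$ and every $r\ge0$,
\[
\sum_{\C\text{ touches }e,\ \|\C\|\ge r}|U(\C)|z(\C)\le\tfrac14q^r.
\]
\end{lemma}

\begin{proof}
It suffices to treat $z(X)=(100m)^{-|X|}$, $q=1$ and $r=0$. For every plaquette $p$,
\[
\sum_{X\ni p}z(X)\ee^{|X|}\le\frac{\ee/(100m)}{1-8\ee^2/100}\le\frac1{8m}.
\]
At most $8m|X_*|$ plaquettes belong to or are adjacent to $X_*$, so the criterion applies. Now sum the second part of~\eqref{eq:kp} over the polymers containing one of the $2(m-1)$ plaquettes at $e$.
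\end{proof}

\section{The high-temperature representation}\label{sec:hte}

We begin with the properties of $\varphi_a$ that we need. For $j\in\Z_n$, let $|j|$ be the least absolute value of a representative of $j$.

\begin{lemma}\label{lem:phi}
Let $a>0$ and $j\in\Z_n\setminus\{0\}$. Then
\[
0<\varphi_a(j)=\varphi_a(-j)\le\xi_a\le1-\ee^{-4a}\qquad\text{and}\qquad\zeta_a\le\ee^{2a}-1.
\]
If $a\le1/4$, then also $\varphi_a(j)\le(4a)^{|j|}$.
\end{lemma}

\begin{proof}
Expanding the exponential gives $\varphi_a(j)=\hat\varphi_a(j)/\hat\varphi_a(0)$, where
\[
\hat\varphi_a(j)=\sum_{k,k'\ge0\,:\;k-k'=j\text{ in }\Z_n}\frac{a^{k+k'}}{k!\,k'!}.
\]
This function is even and positive, its sum is $\ee^{2a}$, and $\hat\varphi_a(0)\ge1$. Since $k+k'\ge|j|$ in each term, we also have $\hat\varphi_a(j)\le(2a)^{|j|}\ee^{2a}$. Next, $1-\xi_a$ is the mean of $1-\cos g$ under a probability measure whose density is at least $\ee^{-4a}$, so $1-\xi_a\ge\ee^{-4a}$.

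It remains to show that $\varphi_a(j)\le\xi_a$. Let $n<\infty$ and $D(j)=\hat\varphi_a(j)-\hat\varphi_a(j+1)$. Then $\partial_aD(j)=D(j-1)+D(j+1)$ and $D(-1-j)=-D(j)$. So the numbers $D(j)$, $0\le j<\lfloor n/2\rfloor$, solve a closed linear system with non-negative off-diagonal coefficients. They are non-negative at $a=0$, hence for all $a>0$. For $U(1)$, let $n\to\infty$.
\end{proof}

The following is~\cite[Proposition~4.1]{flv} when $n<\infty$.

\begin{proposition}\label{prop:hte}
For a path $\gamma$ in $B_N$, let $Z_N[\gamma]=\sum_\omega w_\gamma(\omega)$, where the sum is over the $\Z_n$-valued $2$-forms supported in $B_N$. Then $\mathbb E_N[L_\gamma]=Z_N[\gamma]/Z_N[0]$.
\end{proposition}

\begin{proof}
The substitution $\sigma\mapsto\sigma+d\phi$ removes $\phi$. Up to a constant factor, $\ee^{2a\cos g}$ equals the absolutely convergent series $\sum_j\varphi_a(j)\ee^{ijg}$. Insert this series with index $\omega(p)$ at each plaquette and index $j_e$ at each edge. Integration over $\sigma(e)$ forces $j_e=-\gamma[e]-\delta\omega(e)$, and $\varphi_\kappa$ is even.
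\end{proof}

We will often use that the weights factorize. If no edge is touched by both $\supp\omega$ and $\supp\omega'$, then
\begin{equation}\label{eq:factor}
w_\gamma(\omega+\omega')\,w_\gamma(0)=w_\gamma(\omega)\,w_\gamma(\omega'),\qquad w_\gamma(0)=\xi_\kappa^{|\gamma|}.
\end{equation}
If $\supp\omega'$ touches no edge of $\gamma$, then $w_\gamma(\omega')/w_\gamma(0)=w_0(\omega')$. Finally, Lemma~\ref{lem:phi} gives
\begin{equation}\label{eq:wbound}
w_\gamma(\omega)\le\xi_\kappa^{|\gamma+\delta\omega|}\prod_p\varphi_\beta(\omega(p))\le\xi_\kappa^{|\gamma+\delta\omega|}\xi_\beta^{|\omega|}.
\end{equation}

\section{Isoperimetric properties of paths}\label{sec:paths}

The purpose of this section is to estimate $h(\gamma)$. We always have $h(\gamma)\le4$, since $|\delta\omega|\le4|\omega|$.

\begin{lemma}\label{lem:iso}
Let $\gamma$ be a simple path.
\begin{enumerate}
\item If $\gamma$ has at most one corner, then $h(\gamma)=0$.
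\item We have $h(\gamma)\le8/\ell(\gamma)$.
\item If $\gamma$ runs along the boundary of an $\ell_1\times\ell_2$ rectangle, then for all $\omega$,
\[
|\gamma|-|\gamma+\delta\omega|\le2\lfloor|\omega|/\ell_1\rfloor+2\lfloor|\omega|/\ell_2\rfloor.
\]
In particular $h(\gamma)\le2/\ell_1+2/\ell_2$, with equality if $\gamma$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
For a set $D$ of parallel edges, let $R(D)$ be the set of plaquettes with exactly one edge in $D$. Opposite edges of a plaquette have opposite signs in its boundary, so $\sum_{e\in D}\delta\omega(e)$ involves only the values of $\omega$ on $R(D)$. This has the following consequence.
\begin{itemize}
\item[$(\star)$] If $D$ contains exactly one edge of $\gamma$ and $\omega$ vanishes on $R(D)$, then $D$ meets $\supp(\gamma+\delta\omega)$.
\end{itemize}
Let $H_{i,k}$ be the set of edges that go from $\{x_i=k\}$ to $\{x_i=k+1\}$. These sets partition the edges, and $R(H_{i,k})=\emptyset$.

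(i) Each $H_{i,k}$ contains at most one edge of $\gamma$, so $(\star)$ gives $|\gamma+\delta\omega|\ge|\gamma|$.

(ii) Let $\ell=\ell(\gamma)$. For $e\in\gamma$ and an integer $0\le s<\ell/2$, let $D_s(e)$ consist of the translates of $e$ by vectors orthogonal to $e$ of length at most $s$. Let $D(e)$ be the largest of these sets. Distinct parallel sides are at distance at least $\ell$, so the sets $D(e)$, $e\in\gamma$, are disjoint. For fixed $e$, the sets $R(D_s(e))$ are disjoint as well. If $D(e)$ misses $\supp(\gamma+\delta\omega)$, then by $(\star)$ at least $\ell/2$ plaquettes of $\supp\omega$ have an edge in $D(e)$. A plaquette has four edges, so there are at most $8|\omega|/\ell$ such $e$.

(iii) Let the rectangle be $[0,\ell_1]\times[0,\ell_2]$ in the first two coordinates. If $\gamma$ has one edge in $H_{1,k}$, then $\gamma+\delta\omega$ has at least one. Suppose that $\gamma$ has two. For $0\le j<\ell_2$, split $H_{1,k}$ into its parts in $\{x_2\le j\}$ and in $\{x_2>j\}$. For both parts, $R$ is the set of plaquettes that project onto the square $[k,k+1]\times[j,j+1]$. By $(\star)$, $\gamma+\delta\omega$ has two edges in $H_{1,k}$, unless the projection of $\supp\omega$ covers all $\ell_2$ of these squares. That happens for at most $\lfloor|\omega|/\ell_2\rfloor$ values of $k$. The second direction is treated in the same way. If $\gamma$ is closed, equality is attained by the form that fills the rectangle.
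\end{proof}

\section{Proof of Theorem~\ref{thm:flat}}\label{sec:flat}

We first prove a lower bound that holds for all $\kappa$.

\begin{lemma}\label{lem:lower}
Suppose that $\zeta_\beta\le1/(200m)$. Let $\gamma$ be a path, let $\omega$ have finite support, and let $E$ be the set of edges that belong to $\gamma$ or are touched by $\supp\omega$. Then $\langle L_\gamma\rangle\ge w_\gamma(\omega)\,\ee^{-4m\zeta_\beta|E|}$.
\end{lemma}

\begin{proof}
Let $Z_N^E$ be the sum of $w_0(\omega')$ over the forms $\omega'$ in $B_N$ whose support touches no edge of $E$. By~\eqref{eq:factor}, $Z_N[\gamma]\ge w_\gamma(\omega)Z_N^E$ for large $N$. Splitting off the components that touch $E$ from an arbitrary form, and using~\eqref{eq:count}, we get
\[
Z_N[0]\le Z_N^E\prod_{X\text{ touches }E}\bigl(1+\zeta_\beta^{|X|}\bigr)\le Z_N^E\,\ee^{4m\zeta_\beta|E|}.\qedhere
\]
\end{proof}

If $\gamma$ is a rectangular loop and $\omega$ fills it, then $w_\gamma(\omega)=\xi_\kappa^{|\gamma|}(\xi_\beta\xi_\kappa^{-h(\gamma)})^{\ell_1\ell_2}$ and $|E|\le4\ell_1\ell_2$. Since $2\ee^{-16/200}>3/2$, this proves the inequality in Remark~\ref{rem:sharp}.

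\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Put $c_*=-\log(1-\ee^{-4})$ and $y=\sum_{j\ne0}\varphi_\beta(j)^{\varepsilon/2}\ge\zeta_\beta$. By Lemma~\ref{lem:phi} we can choose $\beta_0\le1$, independently of $n$, so that $y\le1/(200m)$ and $32my/c_*\le\varepsilon/2$. The same lemma gives $\xi_\beta,\xi_\kappa\le\ee^{-c_*}$. Hence, by~\eqref{eq:wbound}, every $\omega$ satisfies
\begin{equation}\label{eq:size}
4|\omega|+|\gamma|\le8|\omega|+|\gamma+\delta\omega|\le-\frac8{c_*}\log w_\gamma(\omega).
\end{equation}
Lemma~\ref{lem:lower} now gives $\langle L_\gamma\rangle\ge w_\gamma(\omega)^{1+\varepsilon}$ for every $\omega$, which is one of the two inequalities.

For the other, let $\sum'$ denote the sum over the forms all of whose components touch an edge of $\gamma$. By~\eqref{eq:factor}, $Z_N[\gamma]\le Z_N[0]\sum'w_\gamma(\omega)$. Therefore, by~\eqref{eq:count},
\[
\langle L_\gamma\rangle\le\ee^{-(1-\varepsilon/2)\F(\gamma)}\sum\nolimits'\prod_p\varphi_\beta(\omega(p))^{\varepsilon/2}\le\ee^{-(1-\varepsilon/2)\F(\gamma)+4my|\gamma|}.
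\]
By~\eqref{eq:size} we have $|\gamma|\le8\F(\gamma)/c_*$, so the exponent is at most $-(1-\varepsilon)\F(\gamma)$.

Finally, let $\gamma$ be a rectangular loop, and put $s=\min(1,|\omega|/(\ell_1\ell_2))$. Lemma~\ref{lem:iso}(iii) gives $|\gamma+\delta\omega|\ge(1-s)|\gamma|$, so $w_\gamma(\omega)\le(\xi_\beta^{\ell_1\ell_2})^s(\xi_\kappa^{|\gamma|})^{1-s}$. The two extreme values are attained by the filling and by $\omega=0$. This proves~\eqref{eq:Frect}.
\end{proof}

\section{From locality to the pure perimeter law}\label{sec:local}

The lemma of this section will be applied twice.

\begin{lemma}\label{lem:local}
Let $\mathcal G$ be a family of paths that contains all simple paths with at most one corner. Let $K>0$ and $0<q<1$. Suppose that numbers $u(\gamma,e)$, for $\gamma\in\mathcal G$ and $e\in\gamma$, have the following properties.
\begin{enumerate}
\item $\log\langle L_\gamma\rangle=\sum_{e\in\gamma}u(\gamma,e)$.
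\item $u$ is invariant under the symmetries of the lattice and under $\gamma\mapsto-\gamma$.
\item $|u(\gamma,e)-u(\gamma',e)|\le Kq^r$ whenever $\gamma$ and $\gamma'$ agree within distance $r\ge0$ of $e$.
\end{enumerate}
Then there are $\lambda,A_1,A_2>0$, determined by the values of $u$ on simple paths with at most one corner, such that every simple path $\gamma\in\mathcal G$ satisfies
\[
\bigl|\log\langle L_\gamma\rangle-\log\Pi(\gamma)\bigr|\le K\Bigl(1+\frac2{1-q}\Bigr)|\gamma|\,q^{\ell(\gamma)/2}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma_0$ be an infinite straight line, $\Gamma_1$ a half-line, and $\Gamma_2$ a path formed by two perpendicular half-lines. By (iii), $u$ extends to these paths as a limit over their truncations, and (ii) and (iii) remain valid. Define
\[
\log\lambda=u(\Gamma_0,e),\qquad\log A_i=\sum_{e\in\Gamma_i}\bigl(u(\Gamma_i,e)-\log\lambda\bigr),\quad i=1,2.
\]
If $e$ is at distance $d$ from the endpoint or corner of $\Gamma_i$, then its term in the series has absolute value at most $Kq^d$, by (iii).

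Let $\ell=\ell(\gamma)$ and $e\in\gamma$. At most one end $v$ of the side containing $e$ is at distance less than $\ell/2$ from $e$. If there is such an end, then within any distance $r<\ell/2$ of $e$, the path $\gamma$ agrees with the copy of $\Gamma_1$ or $\Gamma_2$ that continues the sides at $v$. If there is none, it agrees there with a copy of $\Gamma_0$. Replacing $\gamma$ by this model path changes $u(\gamma,e)$ by at most $Kq^{\ell/2}$.

After these replacements, the sum in (i) equals $\log\Pi(\gamma)$, except that the terms with $d\ge\ell/2$ are missing from the series for $\log A_1$ and $\log A_2$. They amount to at most $Kq^{\ell/2}/(1-q)$ for each end of each side, and there are at most $2|\gamma|$ such ends.
\end{proof}

\section{Proofs of Theorem~\ref{thm:strong} and Corollary~\ref{cor:rect}}\label{sec:strong}

Throughout this section, $q_0=100m\zeta_\beta\le1/2$. For a path $\gamma$ and a polymer $X$, let
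\[
z_\gamma(X)=\sum_{\supp\omega=X}\frac{w_\gamma(\omega)}{w_\gamma(0)}.
\]
By~\eqref{eq:factor} we have $Z_N[\gamma]=\xi_\kappa^{|\gamma|}\Xi_N(z_\gamma)$. By~\eqref{eq:wbound} and the definition of $h$,
\[
z_\gamma(X)\le\bigl(\zeta_\beta\xi_\kappa^{-h(\gamma)}\bigr)^{|X|}=\bigl(q(\gamma)/(100m)\bigr)^{|X|},\qquad z_0(X)\le\bigl(q_0/(100m)\bigr)^{|X|}.
\]
Put $\Psi_\gamma(\C)=U(\C)(z_\gamma(\C)-z_0(\C))$, which vanishes unless $\C$ touches an edge of $\gamma$. If $q(\gamma)\le1/2$, then Proposition~\ref{prop:hte} and Lemma~\ref{lem:cluster} give, in the limit $N\to\infty$,
\begin{equation}\label{eq:expansion}
\log\langle L_\gamma\rangle=|\gamma|\log\xi_\kappa+\sum_\C\Psi_\gamma(\C),\qquad
\sum_{\C\text{ touches }e,\ \|\C\|\ge r}|\Psi_\gamma(\C)|\le\tfrac12q(\gamma)^r.
\end{equation}

A cluster of size one is a single plaquette $p$. If $p$ contains exactly one edge of $\gamma$, then $\Psi_\gamma(p)=z'-z$, where
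\[
z=\sum_{j\ne0}\varphi_\beta(j)\varphi_\kappa(j)^4,\qquad z'=\sum_{j\ne0}\varphi_\beta(j)\varphi_\kappa(j)^3\varphi_\kappa(j+1)/\xi_\kappa.
\]
Both numbers lie in $[0,\zeta_\beta]$, and $\alpha=(1+z')/(1+z)$. Consequently,
\begin{equation}\label{eq:single}
|\log\alpha|\le\zeta_\beta\qquad\text{and}\qquad|\Psi_\gamma(p)-\log\alpha|\le\tfrac12\zeta_\beta^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Fix $q\in[q_0,1/2]$, and let $\mathcal G$ be the family of paths with $q(\gamma)\le q$. By Lemma~\ref{lem:iso}(i), it contains all simple paths with at most one corner. Let $k_\gamma(\C)$ be the number of edges of $\gamma$ touched by $\C$, and define
\[
u(\gamma,e)=\log\xi_\kappa+\sum_{\C\text{ touches }e}\frac{\Psi_\gamma(\C)}{k_\gamma(\C)}.
\]
Properties (i) and (ii) of Lemma~\ref{lem:local} hold by~\eqref{eq:expansion} and symmetry. A cluster that touches $e$ touches only edges within distance $\|\C\|$ of $e$. So if $\gamma$ and $\gamma'$ agree within distance $r$ of $e$, the clusters with $\|\C\|\le r$ contribute equally to $u(\gamma,e)$ and $u(\gamma',e)$. By~\eqref{eq:expansion}, property (iii) holds with $K=1$. Since $u$ does not depend on $q$, neither do $\lambda$, $A_1$ and $A_2$. Taking $q=q(\gamma)$ gives~\eqref{eq:strong}.

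For a straight path we have $q(\gamma)=q_0$, and each of the $2(m-1)$ plaquettes at $e$ contains exactly one edge of $\gamma$. By~\eqref{eq:single} and~\eqref{eq:expansion} with $r=2$,
\[
\bigl|\log\lambda-\log\xi_\kappa-2(m-1)\log\alpha\bigr|\le m\zeta_\beta^2+\tfrac12q_0^2\le q_0^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rect}]
Let $\ell_*=\min(\ell_1,\ell_2)$. By Lemma~\ref{lem:iso}(iii), $z_\gamma(X)\le\zeta_\beta^{|X|}$ when $|X|<\ell_*$. Applying Lemma~\ref{lem:cluster} to these polymers only, we see that the clusters with $2\le\|\C\|<\ell_*$ contribute at most $\frac12|\gamma|q_0^2$ to~\eqref{eq:expansion}. Those with $\|\C\|\ge\ell_*$ contribute at most $\frac12|\gamma|q(\gamma)^{\ell_*}$.

It remains to compare $\Psi_\gamma(p)$ with $\log\alpha$ for $p\in\mathcal P_\gamma$. At most four of these plaquettes contain two edges of $\gamma$, and for them the difference is at most $2\zeta_\beta$. The others, at most $2m|\gamma|$ in number, satisfy~\eqref{eq:single}. Adding the errors gives~\eqref{eq:rect}.
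\end{proof}

\section{Decay of correlations in the presence of a Wilson line}\label{sec:decay}

In this section, $n<\infty$ and weak mixing holds. Constants may depend on $m$, $n$, $\beta$ and $\kappa$. We use the same symbol for a measure and its expectation.

By~\eqref{eq:wm}, the measures $\PP_\Lambda^\tau$ converge locally, uniformly in $\tau$, to a measure $\PP$ as $\Lambda$ increases to the set of all plaquettes. An edge $e$ of a path is understood to carry its sign $\gamma[e]$, and we put
\[
\hL_e=\frac{\varphi_\kappa(\gamma[e]+\delta\omega(e))}{\varphi_\kappa(\delta\omega(e))},\qquad\hL_\gamma=\prod_{e\in\gamma}\hL_e,\qquad\eta=\min_j\varphi_\kappa(j)>0.
\]
Then $\eta\le\hL_e\le\eta^{-1}$, and Proposition~\ref{prop:hte} gives $\langle L_\gamma\rangle=\PP[\hL_\gamma]$. For a probability measure $\Q$, let $\Q^\gamma$ be the probability measure whose density with respect to $\Q$ is proportional to $\hL_\gamma$. Our goal is the following estimate.

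\begin{proposition}\label{prop:decay}
For every $M$ there are $C,c>0$ with the following property. If $e$ and $e'$ are signed edges at distance $d\ge1$, and $\gamma$ is a path with $|\gamma|\le Md$, then
\[
\bigl|\Cov_{\PP^\gamma}(\hL_e,\hL_{e'})\bigr|\le C\ee^{-cd}.
\]
\end{proposition}

We first set up the Markov chain. Write $p_1$ and $e_1$ for the first coordinates of the centers of $p$ and $e$. For $t\in\Z$, the \emph{wall} $\W_t$ consists of the plaquettes with $p_1=t+\frac12$. Its \emph{past} and \emph{future} consist of those with $p_1\le t+\frac12$ and $p_1\ge t+\frac12$, respectively. All plaquettes containing an edge $e$ lie in the past if $e_1\le t+\frac12$, and in the future if $e_1\ge t+\frac12$.

Let $\Q=\Q_N$ be the limit, as $T\to\infty$, of $\PP_\Lambda^0$ with $\Lambda$ the set of plaquettes in $[-T,T]\times[-N,N]^{m-1}$. The limit exists by the Perron--Frobenius theorem, since all weights are positive. By~\eqref{eq:wm}, $\Q_N\to\PP$ locally. Below, $o(1)$ refers to the limit $N\to\infty$ with everything else fixed.

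Let $\omega_t$ be the restriction of $\omega$ to $\W_t$. Under $\Q$, and under every $\Q^\gamma$, the past and future of $\W_t$ are independent given $\omega_t$. Let $\theta_t$ be the reflection in the hyperplane $\{x_1=t+\frac12\}$, followed by $\omega\mapsto-\omega$. This map preserves $\Q$. It also fixes $\omega_t$, because the reflection reverses the orientation of each plaquette of $\W_t$. Hence, under $\Q$, the sequence $(\omega_t)$ is a stationary reversible Markov chain on a finite state space.

Finally, the \emph{load} of a path on $\W_t$ is
\[
b_t(\gamma)=\sum_{e\in\gamma}\ee^{-c_0d_e/8},\qquad\text{where }d_e=\bigl|e_1-t-\tfrac12\bigr|.
\]
The first lemma says that a path of bounded load changes the law of the whole wall by a bounded density.

\begin{lemma}\label{lem:wall}
For every $b$ there is $K=K(b)$ such that, if $b_t(\gamma)\le b$ and $N$ is large enough, depending on $\gamma$ and $t$, then for all wall configurations $x$ and $x'$,
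\[
\Q[\hL_\gamma\mid\omega_t=x]\le K\,\Q[\hL_\gamma\mid\omega_t=x'].
\]
\end{lemma}

\begin{proof}
Let $R\ge2$ be chosen below, depending only on $b$. At most $b\,\ee^{c_0R/8}$ edges of $\gamma$ have $d_e<R$, and removing one of them changes $\hL_\gamma$ by a factor in $[\eta,\eta^{-1}]$. We may therefore assume that $\gamma\neq0$ and that $d_e\ge R$ for all $e\in\gamma$.

We construct a set $S$ that separates $\gamma$ from the wall. Put $D(p)=\dist(p,\gamma)$ and $T(p)=|p_1-t-\frac12|$. Let $\Lambda_0=\{p:2D(p)\le T(p)\}$, and let $S$ be the set of plaquettes outside $\Lambda_0$ that are adjacent to $\Lambda_0$. Note that $\mathcal P_\gamma\subseteq\Lambda_0$.

Let $p\in\Lambda_0\cup S$, and let $e$ be an edge of $\gamma$ closest to $p$. Then $2D\le T+3$ and $|T-d_e|\le D$, so that $D\le d_e+3$ and $T\ge\frac23d_e-1>0$. Thus $\Lambda_0\cup S$ is finite and disjoint from $\W_t$. If $p\in S$, then also $T<2D$, so $d_e<3D$ and
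\[
\dist(p,\mathcal P_\gamma\cup\W_t)\ge D-3\ge d_e/3-3.
\]
Grouping the plaquettes of $S$ according to $e$, we obtain
\[
C_0\sum_{p\in S}\ee^{-c_0\dist(p,\mathcal P_\gamma\cup\W_t)}\le C\sum_{e\in\gamma}(d_e+4)^m\ee^{-c_0d_e/3}\le C'b\,\ee^{-c_0R/8}.
\]
Choose $R$ so that the right-hand side is at most $1/2$.

For $\pi\in\{0,\gamma\}$, let $\nu_{\pi,x}$ be the law of $\omega|_S$ under $\Q^\pi(\,\cdot\mid\omega_t=x)$. Let $\Lambda$ be the set of plaquettes of $B_N$ outside $\mathcal P_\gamma\cup\W_t$. Since $\hL_\pi$ and $\omega_t$ depend only on $\Lambda^c$, each $\nu_{\pi,x}$ is a mixture of the laws $\PP_\Lambda^\tau|_S$. By~\eqref{eq:wm}, for large $N$ any two of the $\nu_{\pi,x}$ are within total variation distance $1/2$.

Write $I(x)=\Q[\hL_\gamma\mid\omega_t=x]$. By the Markov property, $J(s)=\Q[\hL_\gamma\mid\omega|_S=s,\ \omega_t=x]$ does not depend on $x$. Since $I(x)\nu_{\gamma,x}(s)=J(s)\nu_{0,x}(s)$, it follows that
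\[
I(x)\,\nu_{\gamma,x}(s)\,\nu_{0,x'}(s)=I(x')\,\nu_{\gamma,x'}(s)\,\nu_{0,x}(s).
\]
Take square roots and sum over $s$. If two probability vectors $\nu,\nu'$ are within total variation distance $1/2$, then $\frac12\le\sum_s\sqrt{\nu(s)\nu'(s)}\le1$. Hence $I(x)\le4I(x')$.
\end{proof}

The second lemma concerns the chain without a Wilson line. The point is that the bound contains no constant depending on the function.

\begin{lemma}\label{lem:gap}
Let $F_N$ be real functions of a fixed finite set of plaquettes in the past of $\W_t$, and suppose that they converge as $N\to\infty$. Then, for every $k\ge1$,
\[
\Var_\Q\bigl(\Q[F_N\mid\omega_{t+k}]\bigr)\le\ee^{-2c_0k}\,\Var_\Q\bigl(\Q[F_N\mid\omega_t]\bigr)+o(1).
\]
\end{lemma}

\begin{proof}
Let $a_k^N$ be the left-hand side, for $k\ge0$, and let $F=\lim F_N$. By conditional independence and reflection symmetry, $a_k^N=\Cov_\Q(F_N,F_N\circ\theta_{t+k})$. Hence $a_k^N$ converges to $a_k=\Cov_\PP(F,F\circ\theta_{t+k})$. These two functions depend on sets at distance at least $2k$, so~\eqref{eq:wm} gives $a_k\le C_F\ee^{-2c_0k}$.

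On the other hand, $a_k^N=\|P^ky\|^2$, where $P$ is the self-adjoint transition operator of the chain and $y=\Q[F_N\mid\omega_t]-\Q[F_N]$. By the spectral theorem and H\"older's inequality, $(a_k^N)^j\le(a_0^N)^{j-1}a_{jk}^N$ for all $j\ge1$. Letting first $N\to\infty$ and then $j\to\infty$ gives $a_k\le\ee^{-2c_0k}a_0$.
\end{proof}

We now transfer this contraction to $\Q^\gamma$. Fix a signed edge $e$ and let $f=\hL_e$. For a path $\pi$ and an integer $s$ with $s+\frac12\ge e_1$, put
\[
V_s^\pi=\Var_{\Q^\pi}\bigl(\Q^\pi[f\mid\omega_s]\bigr).
\]
By the Markov property, $V_s^\pi$ is non-increasing in $s$.

\begin{lemma}\label{lem:contract}
For every $b$ there are $k\ge1$ and $\varepsilon_0\in(0,1)$ such that, if $t+\frac12\ge e_1$ and $b_t(\gamma)\le b$, then
\[
V_{t+k}^\gamma\le(1-\varepsilon_0)V_t^\gamma+o(1).
\]
\end{lemma}

\begin{proof}
Let $\gamma'$ be the part of $\gamma$ in $\{x_1\le t+\frac12\}$. Let $K=K(b)$, and choose $k$ with $K^2\ee^{-2c_0k}\le1/2$.

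We first prove a contraction for $\gamma'$. Put
\[
v_s=\frac{\Q[\hL_{\gamma'}\mid\omega_s]}{\Q[\hL_{\gamma'}]},\qquad F_N=\bigl(f-\Q^{\gamma'}[f]\bigr)\frac{\hL_{\gamma'}}{\Q[\hL_{\gamma'}]}.
\]
Then $\Q[F_N]=0$ and $V_s^{\gamma'}=\Q\bigl[\Q[F_N\mid\omega_s]^2/v_s\bigr]$. By Lemma~\ref{lem:wall}, $K^{-1}\le v_t\le K$, and the same bounds hold for $v_{t+k}=\Q[v_t\mid\omega_{t+k}]$. Lemma~\ref{lem:gap} therefore gives
\begin{equation}\label{eq:half}
V_{t+k}^{\gamma'}\le K^2\ee^{-2c_0k}V_t^{\gamma'}+o(1)\le\tfrac12V_t^{\gamma'}+o(1).
\end{equation}

Next we compare the laws of $(\omega_t,\omega_{t+k})$ under $\Q^\gamma$ and $\Q^{\gamma'}$. The density of the first with respect to the second is proportional to $\Q[\hL_{\gamma-\gamma'}\mid\omega_t,\omega_{t+k}]$. Let $b'=b\,\ee^{c_0k/8}$. At most $b'$ edges of $\gamma-\gamma'$ lie in $\{x_1\le t+k+\frac12\}$, and together they contribute a factor between $\eta^{b'}$ and $\eta^{-b'}$. The remaining edges form a path $\gamma''$ with $b_{t+k}(\gamma'')\le b'$. The function $\hL_{\gamma''}$ depends on the future of $\W_{t+k}$, so its conditional expectation depends only on $\omega_{t+k}$, and Lemma~\ref{lem:wall} applies to it. Thus the density lies in $[1/K',K']$, where $K'=\eta^{-2b'}K(b')$.

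Finally, $\psi=\Q^\pi[f\mid\omega_t]$ is the same function of $\omega_t$ for $\pi=\gamma$ and $\pi=\gamma'$, since the two paths differ only in the future of $\W_t$. In both cases $\Q^\pi[f\mid\omega_{t+k}]=\Q^\pi[\psi\mid\omega_{t+k}]$, and hence
\[
V_t^\pi=\min_{a\in\mathbb R}\Q^\pi\bigl[(\psi-a)^2\bigr],\qquad
V_t^\pi-V_{t+k}^\pi=\min_g\Q^\pi\bigl[(\psi-g(\omega_{t+k}))^2\bigr].
\]
Both minima change by a factor at most $K'$ when $\gamma$ is replaced by $\gamma'$. Together with~\eqref{eq:half}, this gives
\[
V_t^\gamma-V_{t+k}^\gamma\ge\frac{V_t^{\gamma'}-V_{t+k}^{\gamma'}}{K'}\ge\frac{V_t^{\gamma'}}{2K'}-o(1)\ge\frac{V_t^\gamma}{2K'^2}-o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
By symmetry we may assume that $e'_1-e_1=d$. At least $d/2$ integers $t$ satisfy $e_1\le t+\frac12\le e'_1$. Moreover, $\sum_{t\in\Z}b_t(\gamma)\le C_1|\gamma|\le C_1Md$ for a constant $C_1$. Hence at least $d/4$ of these integers satisfy $b_t(\gamma)\le b$, where $b=4C_1M$. Let $k$ and $\varepsilon_0$ be given by Lemma~\ref{lem:contract}. Among those integers we can select $t_1<\dots<t_j$ with gaps at least $k$ and with $j\ge d/(4k)$. Then
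\[
V_{t_j}^\gamma\le\eta^{-2}(1-\varepsilon_0)^{j-1}+o(1).
\]
Since $\hL_e$ depends on the past of $\W_{t_j}$ and $\hL_{e'}$ on its future,
\[
\bigl|\Cov_{\Q^\gamma}(\hL_e,\hL_{e'})\bigr|=\bigl|\Cov_{\Q^\gamma}\bigl(\Q^\gamma[\hL_e\mid\omega_{t_j}],\hL_{e'}\bigr)\bigr|\le\eta^{-1}\bigl(V_{t_j}^\gamma\bigr)^{1/2}.
\]
Letting $N\to\infty$ completes the proof.
\end{proof}

\section{Proofs of Theorem~\ref{thm:mixing} and Proposition~\ref{prop:wm}}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
We may assume that $M\ge6$, so that the family $\mathcal G$ of $M$-regular paths contains all simple paths with at most one corner. For $\pi\in\mathcal G$ and a signed edge $e\notin\pi$, let
\[
g(\pi,e)=\log\langle L_{\pi+e}\rangle-\log\langle L_\pi\rangle.
\]
Let $\pi^{(r)}$ be the part of $\pi$ within distance $r$ of $e$. We claim that
\begin{equation}\label{eq:trunc}
|g(\pi,e)-g(\pi^{(r)},e)|\le C\ee^{-cr}.
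\end{equation}
To see this, start from $\pi^{(r)}$ and add the other edges of $\pi$ in order of increasing distance from $e$. When an edge $e'$ at distance $d$ is added to the current path $\tilde\pi$, the value of $g$ changes by
\[
\log\PP^{\tilde\pi}[\hL_e\hL_{e'}]-\log\bigl(\PP^{\tilde\pi}[\hL_e]\,\PP^{\tilde\pi}[\hL_{e'}]\bigr).
\]
This has absolute value at most $\eta^{-2}|\Cov_{\PP^{\tilde\pi}}(\hL_e,\hL_{e'})|$. By the choice of order, $\tilde\pi$ lies within distance $d$ of $e$, so $|\tilde\pi|\le Md$ if $d\ge1$. Proposition~\ref{prop:decay} then bounds the change by $C\ee^{-cd}$, and for $d<1$ such a bound is trivial. Summing over $e'$ proves~\eqref{eq:trunc}, with new constants.

Now let $\gamma\in\mathcal G$. Give its edges independent uniform labels in $[0,1]$, and let $\gamma_{<e}\in\mathcal G$ consist of the edges with a smaller label than $e$. As in Shapley's formula~\cite{s1953}, let $u(\gamma,e)$ be the mean of $g(\gamma_{<e},e)$ over the labels. The sum $\sum_{e\in\gamma}g(\gamma_{<e},e)$ telescopes to $\log\langle L_\gamma\rangle$, which is property (i) of Lemma~\ref{lem:local}. Property (ii) follows from the symmetries of $\PP$. Property (iii), with $K=2C$ and $q=\ee^{-c}$, follows from~\eqref{eq:trunc} when common edges of $\gamma$ and $\gamma'$ are given the same labels. Since $u$ does not depend on $M$, Lemma~\ref{lem:local} gives the theorem.
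\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wm}]
(i) We use a disagreement argument, as in~\cite{vdb1993}. Let $\omega\sim\PP_\Lambda^\tau$ and $\omega'\sim\PP_\Lambda^{\tau'}$ be independent, and let $Y=\supp\omega\cup\supp\omega'$. On the event that every component of $Y$ meeting $\Delta$ is contained in $\Lambda$, exchange $\omega$ and $\omega'$ on these components. This is a measure-preserving involution of that event, and it exchanges $\omega|_\Delta$ and $\omega'|_\Delta$. It therefore suffices to show that the probability that $p$ is connected to $\Lambda^c$ in $Y$ decays exponentially in $\dist(p,\Lambda^c)$.

When $\kappa$ is small we cannot erase the whole component of $p$, since the boundary condition may favor it strongly. We cut it where it is thin. Choose $\varepsilon\in(0,1)$ with $\eta^{-8\varepsilon}\le2$, let $r<\dist(p,\Lambda^c)$ be a large integer, and suppose that $p$ is connected to $\Lambda^c$ in $Y$. For $s\le r$, let $Y_s$ be the component of $p$ in the part of $Y$ within distance $s$ of $p$. Then $|Y_s|\ge s$. Since $|Y_r|=O(r^m)$, there is an integer $s\in(r/2,r]$ with $|Y_{s-1}|\ge(1-\varepsilon)|Y_s|$. For this $s$, at most $\varepsilon|Y_s|$ plaquettes of $Y_s$ are at distance greater than $s-1$ from $p$.

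Fix $s$ and a polymer $X\subseteq\Lambda$ with this last property. On the event $\{Y_s=X\}$, set both forms to zero on $X$. Consider an edge of a plaquette of $X$ within distance $s-1$ of $p$. All plaquettes of $Y$ at this edge belong to $X$, so its weight becomes $1$, which is the maximum. At most $4\varepsilon|X|$ other edges are affected, and the new weight of each is at least $\eta$ in both copies. Summing over the erased values, we find that $\{Y_s=X\}$ has probability at most
\[
\eta^{-8\varepsilon|X|}\bigl((1+\zeta_\beta)^2-1\bigr)^{|X|}\le(6\zeta_\beta)^{|X|}.
\]
Since $48\ee m\zeta_\beta\le2/3$, the sum over $s$ and $X$ is at most $r\sum_{j\ge r/2}(2/3)^j$. This proves (i).

(ii) Changing $\omega$ at a plaquette adjacent to $p$ changes one factor, with values in $[\eta,1]$, in the conditional weight of $\omega(p)$. The conditional law therefore changes by at most $1-\eta^2$ in total variation. For fixed $n<\infty$ we have $\eta\to1$ as $\kappa\to\infty$. So for large $\kappa$ the row sums of Dobrushin's influence matrix are at most $8m(1-\eta^2)\le1/2$. Dobrushin's comparison theorem~\cite[Theorem~8.20]{g2011} then bounds the left-hand side of~\eqref{eq:wm} by $\sum_{p\in\Delta}2^{1-\dist(p,\Lambda^c)}$.

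(iii) For $m=2$, the plaquettes are the sites of the dual lattice, and $\delta\omega(e)$ is the difference of $\omega$ across $e$. If $n=2$, then $\PP_\Lambda^\tau$ is thus the ferromagnetic Ising model with coupling $\frac12\log\coth2\kappa$ and external field $\frac12\log\coth2\beta>0$. For the planar Ising model in a non-zero field, at any temperature, the magnetizations at the center of a box with plus and with minus boundary conditions differ by an amount exponentially small in the size of the box; see~\cite[Theorem~2]{ss1995}, and also~\cite{o2020}. The monotone coupling and a union bound over $\Delta$ give~\eqref{eq:wm}.

If $n=4$, then $\varphi_a(j)=(\tanh a)^{|j|}$. The $4$-cycle is isometric to $\{0,1\}^2$ with the Hamming distance, so $\PP_\Lambda^\tau$ is a product of two such Ising models.
\end{proof}

\end{document}
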